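# Selection of supercurrents in the merging of *N* independent condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The supercurrent formed by merging independent condensates on a ring is usually predicted with the geodesic rule, which ignores the intervening dynamics. We determine it from the weakly damped Gross–Pitaevskii equation on a long one-dimensional ring. For any initial field of bounded energy that creates no nearly standing soliton, we prove that the final winding number is the label of a gap in its Zakharov–Shabat spectrum. The geodesic rule and the width $\sqrt{N/12}$ follow as a special case. We also obtain the winding-number distribution for excited condensates, and the critical length below which an imprinted $2\pi$ phase ramp leaves no current.

---

A many-body system with several metastable states must settle into one of them after a quench. For a superfluid on a ring these states are supercurrents, labeled by a winding number $\nu$. Topology alone does not fix the outcome, because $\nu$ can change whenever the density touches zero. A strongly excited field contains dark solitons and sound waves whose collisions can produce such zeros many times before it relaxes.

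The merging of $N$ independent condensates is the standard example [1]. The geodesic rule postulates that $\nu=\sum_j\delta\phi_j/2\pi$, with the initial phase differences $\delta\phi_j$ taken in $(-\pi,\pi]$. Aidelsburger *et al.* [2] tested the resulting Euler–Frobenius distribution [3], of width $\nu_{\rm rms}=\sqrt{N/12}\approx0.29\sqrt N$, with up to twelve condensates. They also observed soliton-like defects during the relaxation.

The rule itself rests on energetic or quasi-static arguments [2,4], and dynamical models with one phase per condensate disagree about it. Simulations of damped Josephson rings give narrower distributions [5], with $\nu_{\rm rms}\approx0.18\sqrt N$ in recent work [6]. Another class of oscillator rings conserves the initial winding [7]. For the field equation, earlier studies count the solitons emitted by a phase step [8], describe the decay of a single soliton [9], and exclude zeros for long-wave perturbations [10]. To our knowledge, the final current of a strongly excited field has not been derived.

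In this Letter we derive it. We find a selection rule that applies to general initial fields, contains the geodesic rule, and extends the distribution of Ref. [2] to condensates with internal excitations. The proofs are given in the Supplementary Material.

We use the damped Gross–Pitaevskii equation [11] on a ring of length $L$,

$$\partial_t\psi=(i+\gamma)\left[\psi''+2(1-n)\psi\right],\qquad n=|\psi|^2 . \tag{1}$$

Lengths are in units of $\hbar/mc_0$ and times in units of $2\hbar/mc_0^2$, where $m$ is the atomic mass and $c_0$ the speed of sound. The damping $\gamma$ lowers the energy $E=\int[|\psi'|^2+(1-n)^2]\,dx$.

To a field $\psi$ and a real parameter $\lambda$ we associate an angle $\alpha(x)$ and its mean number of turns per circuit,

$$\alpha'=2\lambda+2\,{\rm Im}(\psi e^{-i\alpha}),\qquad r(\lambda)=\lim_{x\to\infty}\frac{L\,\alpha(x)}{2\pi x}. \tag{2}$$

This is the angular form of the Zakharov–Shabat problem [12], which Wu, Liu and Niu used to count solitons [8]. The rotation number $r$ is nondecreasing and takes a constant integer value in each spectral gap [13]. Unlike $\nu$, it is defined when $\psi$ has zeros, and it is conserved for $\gamma=0$. A soliton of velocity $\lambda c_0$ appears as a unit step of $r$ at $\lambda$.

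**Result 1 (selection rule).** *For every $E_0$ and $0<\epsilon\le1/4$ there are $L_0$ and $\gamma_0>0$ with the following property. Let $L\ge L_0$ and $0<\gamma\le\gamma_0$. If the initial field has $E\le E_0$ and $r(-\epsilon)=r(\epsilon)\in\mathbb Z$, then the solution of Eq. (1) converges uniformly, up to a global phase, to the plane wave with*

$$\nu=r(0)\big|_{t=0}. \tag{3}$$

The condition on $r$ excludes solitons slower than $\epsilon c_0$. The energy $E_0$ need not be small, and no relation between $\gamma$ and $L$ is required. The result therefore covers both defects that decay near their origin and defects that circle the ring and collide many times.

The value $r(0)$ can change only if a band edge crosses $\lambda=0$. Damping accelerates an isolated dark soliton [9], which moves its eigenvalue away from zero. When other excitations overlap with the soliton, this argument no longer applies. The main step of the proof shows that such overlaps contribute nothing to the time-averaged drift, uniformly over all fields of bounded energy.

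We now consider $N\ge2$ segments of length $\ell$ that are connected suddenly. On segment $j$ the initial field is $e^{i\phi_j}u_j(x)$, where $u_j$ vanishes at both ends. The profiles $u_j$ may be complex and may fluctuate from run to run, with total energy at most $E_0$. The phases $\phi_j$ are uniform, and independent of each other and of the profiles.

Let $G_j^\lambda(\alpha)$ be the solution of Eq. (2) for $u_j$ at the end of the segment, given the value $\alpha$ at its start. We define the *twist* of the segment as

$$\Theta_j(\lambda)=\frac1{2\pi}\int_0^{2\pi}\left[G_j^\lambda(\alpha)-\alpha\right]d\alpha , \tag{4}$$

and set $\Theta=\sum_j\Theta_j(0)$. If the phase of $u_j$ varies slowly, $\Theta_j(0)$ reduces to its end-to-end phase difference.

**Result 2 (distribution).** *Suppose that $\Theta_j(\epsilon)-\Theta_j(-\epsilon)\le\Delta$ for all $j$. For large $\ell$ and small $\gamma>0$, with thresholds depending only on $N,E_0,\epsilon,\Delta$, the law of $\nu$ is within $3N\sqrt\Delta$ in total variation of*

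$$P(\nu)=\mathbb E\,B_N\!\left(\nu-\frac{\Theta}{2\pi}\right). \tag{5}$$

*Here $B_N$ is the density of a sum of $N$ independent variables uniform on $(-\frac12,\frac12)$, and $\mathbb E$ averages over the profiles. For $N\ge3$, the mean and variance of $P$ are*

$$\bar\nu=\frac{\mathbb E\,\Theta}{2\pi},\qquad \nu_{\rm rms}^2=\frac N{12}+\frac{{\rm Var}\,\Theta}{4\pi^2}. \tag{6}$$

A small $\Delta$ excludes a nearly standing soliton inside a segment. For condensates of uniform phase, $u_j\ge0$, we prove that $\Theta=0$ and that $\Delta$ can be taken arbitrarily small. Equation (5) then becomes the Euler–Frobenius law, whatever the shape of the density dips between the segments. Moreover, the geodesic rule holds in every run whose $|\delta\phi_j|$ stay a fixed distance below $\pi$.

Equation (6) shows that $\sqrt{N/12}$ is the smallest width in this family. Reproducible excitations can shift the distribution but do not broaden it. Mirror-symmetric profiles have zero twist, so they do neither, even if they fluctuate. Applied to the second stage of the two-step protocol of Ref. [2], Eq. (6) identifies the excess of $\nu_{\rm rms}^2$ over $N/24$ with the fluctuations of the twists left in the merged pairs.

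A gradual merging passes through a Josephson regime, where Refs. [5,6] suggest a narrowing. To examine this we add thin barriers at the junctions $x_j$, through a term $-v(t)\sum_j\delta(x-x_j)\psi$ in the bracket of Eq. (1). We start from hard-wall profiles, $u_j=\tanh(\text{distance to the nearest junction})$.

**Result 3 (finite merging time).** *Let $v(t)\ge0$ be any smooth nonincreasing function that vanishes after a time $t_{\rm merge}$, and let all $|\delta\phi_j|<\pi$. Then $\nu=\sum_j\delta\phi_j/2\pi$ for all sufficiently large $\ell$ and small $\gamma>0$.*

Passing through the Josephson regime therefore does not narrow the distribution when the segments are long enough.

The selection rule also applies to fields without junctions. Consider a uniform ring whose phase rises linearly by $2\pi$ over a length $d$ and is constant elsewhere. Its initial winding number is 1 for every $d$. Equation (3) gives $\nu=1$ for $d>d_c$ and $\nu=0$ for $d<d_c$, where

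$$d_c=\pi\sin s,\qquad \pi\cos s=\frac\pi2+s,\qquad 0<s<\frac\pi2 . \tag{7}$$

Thus $d_c\approx2.1\,\hbar/mc_0$, a parameter-free prediction for phase imprinting in a narrow ring.

These results concern a one-dimensional mean field without noise, at fixed $N$. The thresholds $L_0$ and $\gamma_0$ come from compactness arguments and are not explicit. The ring of Ref. [2] was about ten length units wide, so it had transverse dynamics that Eq. (1) omits. The broadening seen there after abrupt barrier removal is absent in our limit, and we do not explain the deficit measured at $N=12$.

In conclusion, the supercurrent left in a long, weakly damped ring is fixed by one ordinary differential equation for the initial field. This gives a dynamical derivation of the geodesic rule and extends it to excited condensates and imprinted phase profiles. Explicit finite-size corrections and the crossover to two dimensions remain open.

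---

# Supplementary Material for: Selection of supercurrents in the merging of *N* independent condensates

## S.I. Drift of the band edges

We assume $E\le E_0$, $L\ge1$ and $\gamma\le1$. Positive constants $c,C$ depend only on $E_0$ unless stated otherwise. The energy gives a bound $|\psi|\le M$, with $M\ge1$, and bounds $\psi'$ in $L^2$. Equation (1) bounds $\partial_t\psi$ in $H^{-1}$. Hence $\psi$ is uniformly Hölder continuous in $(x,t)$.

The Zakharov–Shabat problem is

$$\mathcal LF=\mu F,\qquad \mathcal L=-i\sigma_z\partial_x-S,\qquad S=\begin{pmatrix}0&-i\psi\\ i\bar\psi&0\end{pmatrix}. \tag{S1}$$

For real $\mu=\lambda$ we take $F=(f,\bar f)^T$ and write

$$f=\sqrt h\,e^{i\alpha/2},\qquad \psi e^{-i\alpha}=p+iq,\qquad k=\lambda+q .$$

Then $h'=2ph$ and $\alpha'=2k$, the latter being Eq. (2). Related variables are used near a single soliton in Ref. [14].

We use the following facts of Floquet theory [13]. For an integer $Q$, the set $\{r=Q\}$ is an interval $[\lambda^-,\lambda^+]$ whose interior contains no spectrum of $\mathcal L$. Its endpoints are periodic or antiperiodic eigenvalues, and they are simple when distinct. By comparison in Eq. (2), they are Lipschitz functions of $\psi$ in the supremum norm.

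Consider an eigenfunction with $|\lambda|\le1/4$, on the ring or on the line. We normalize $\int h=1$ and write $\langle A\rangle=\int hA$. Since $|h'|\le2Mh$, we have $h\le C$. Differentiating once more gives

$$\frac{h''}h=4n+4\lambda q+2\,{\rm Re}(\psi'e^{-i\alpha})\ge3-g,\qquad g=4|1-n|+2|\psi'|, \tag{S2}$$

with $\|g\|_2^2\le20E$. For $a=1/(4M^2)$ we have $\int h^{-a}h''=4a\int p^2h^{1-a}\le\int h^{1-a}$. Equation (S2) then gives $2\int h^{1-a}\le\int gh^{1-a}$, so

$$c\le(\max h)^{-a}\le\int h^{1-a}\le C\sqrt E . \tag{S3}$$

Such an eigenvalue therefore costs an energy $E\ge c$. Also $\max h\ge c$, and the region $h<\delta$ carries weight at most $C\delta^a$.

Now let $\lambda$ be a simple edge on the ring. Varying Eq. (2) gives $(h\,\delta\alpha)'=2h[\delta\lambda+{\rm Im}(\delta\psi\,e^{-i\alpha})]$, so $\dot\lambda=-\langle{\rm Im}(e^{-i\alpha}\partial_t\psi)\rangle$. We insert

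$$\psi''e^{-i\alpha}=(p''-4kk'-2qq'-4k^2p)+i(k''+2k'p+4kp'-4k^2q)$$

and use $\langle A'\rangle=-2\langle pA\rangle$. The real part has mean $2\langle np\rangle$. The undamped part of Eq. (1) thus contributes $-2\langle p\rangle=0$, and we are left with

$$\dot\lambda=\gamma\Phi,\qquad \Phi=2\lambda\langle1-n\rangle-\big\langle k\,[4p'-4kq+2(1-n)]\big\rangle . \tag{S4}$$

We define the *defect* $D=\langle k^2+(n-1)_+\rangle$, which vanishes for a single dark soliton. Then

$$|\Phi|\le C,\qquad \Phi\,{\rm sgn}\lambda\ge c|\lambda|-C\sqrt D . \tag{S5}$$

To see this, note that $p'={\rm Re}(\psi'e^{-i\alpha})+2kq$. The square bracket in Eq. (S4) therefore has bounded mean square, and its term is at most $C\sqrt D$ in size. Next, $\langle1-n\rangle\ge\langle(1-n)_+\rangle-D$.

At the maximum of $h$ we have $p=0$, and $h\ge c$ within unit distance. If $|k|\ge1/4$ at that point, Hölder continuity gives $D\ge c$, and Eq. (S5) holds after enlarging $C$. Otherwise $n=(k-\lambda)^2\le1/4$ there, which gives $\langle(1-n)_+\rangle\ge c$.

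## S.II. Undamped dynamics on the line

A *line solution* is a weak solution of Eq. (1) with $\gamma=0$ on $\mathbb R^2$, with $E\le E_0$ at all times. A solution on a finite time interval extends to one by global existence in the energy space [15].

The operator $\mathcal L^2$ equals $-\partial_x^2+1$ plus an $L^2$ potential. The spectrum of $\mathcal L$ in $(-1,1)$ thus consists of isolated simple eigenvalues with exponentially decaying eigenfunctions.

Equation (S1) is compatible with [12]

$$(\partial_t+2\mu\partial_x)F=i\begin{pmatrix}1-n&\psi'\\-\bar\psi'&n-1\end{pmatrix}F. \tag{S6}$$

For $\mu=\xi+i\eta$ and $W=|F_2|^2-|F_1|^2$, the two equations give

$$W'=2\eta|F|^2,\qquad \partial_tW=-2\eta F^\dagger(4\xi+2S)F, \tag{S7}$$

$$\partial_t|F|^2+\partial_x\big[F^\dagger(4\xi+2S)F\big]=0 . \tag{S8}$$

These statements, and the other bilinear identities below, hold at finite energy. Indeed, $\psi$ mollified in $x$ solves Eq. (1) up to a uniformly vanishing error. Along a subsequence, the mollified $\psi'$ converge in $L^1_{\rm loc}(dt)$ on almost every line $x=x_0$. We integrate Eq. (S6) along such a line, then Eq. (S1) in $x$, and pass to the limit.

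The resulting transfer matrix between two space-time points is entire in $\mu$ and lies in $SU(1,1)$ for real $\mu$. The transport velocity in Eq. (S8) is bounded. Hence square integrability at either infinity is preserved in time, and so are the eigenvalues.

*Motion of eigenfunctions.* For an eigenvalue $\lambda\in(-1,1)$, Eq. (S6) gives

$$(\partial_t+2\lambda\partial_x)\log h=-2\,{\rm Im}(\psi'e^{-i\alpha}).$$

The right side is bounded in $L^2$, and $\partial_x\log h$ is bounded. Averaging over a window of length $R$ shows that $\log h(x+2\lambda t,t)$ changes by at most $C(R+|t|R^{-1/2})$. Taking $R=|t|^{2/3}$, we obtain

$$h(x+2\lambda t,t)\le C\exp\big(-c|x|+C|t|^{2/3}\big), \tag{S9}$$

with constants that depend on the eigenfunction.

*Weyl solutions.* For $\eta>0$, let $F^\pm$ be the solutions that are square integrable at $\pm\infty$, normalized by $F_2^-=F_1^+=1$ at the origin. Set $w_-=F_1^-/F_2^-$ and $w_+=F_2^+/F_1^+$. These functions are analytic in $\mu$, and continuous in $\psi$ under bounded, locally uniform convergence. Integrating the first of Eqs. (S7) gives $1-|w_\pm|^2\ge\eta/(|\mu|+M)$.

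With $\kappa=\sqrt{1-\mu^2}$ and ${\rm Re}\,\kappa>0$, we have, locally uniformly in $\mu$,

$$\log F_2^-=\kappa(x-2\mu t)+o(|x|+|t|). \tag{S10}$$

Indeed, the bounded function $\partial_x\log F_2^-=-i\mu+\bar\psi w_-$ equals $\kappa$ when $\psi$ is a constant of modulus one. By continuity and the energy bound, it deviates from $\kappa$ by more than a given amount only on a set whose length is bounded uniformly in $t$. Also, $(\partial_t+2\mu\partial_x)\log F_2^-$ is bounded in $L^2$.

The average of $\log F_2^-$ over a window of length $R$ therefore has $x$ and $t$ derivatives that tend uniformly to $\kappa$ and $-2\mu\kappa$ as $R\to\infty$. It differs from $\log F_2^-$ by $O(R)$, which proves Eq. (S10). Since the Wronskian $F_1^+F_2^-(1-w_+w_-)$ is constant, $\log F_1^+$ has the opposite growth rate.

## S.III. Time average of the defect

We prove the following auxiliary statement. *For every $\delta>0$ there is a $T$ such that*

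$$\frac1T\int_0^TD\,dt\le\delta \tag{S11}$$

*for every line solution and each of its eigenvalues with $|\lambda|\le1/4$.* The proof adapts Kotani's argument for random operators [16] to a path in space-time. It also uses the known trace formula for reflectionless operators [17].

*Step 1: a stationary ensemble.* Suppose Eq. (S11) fails for a sequence of solutions with $T\to\infty$. Let $\mathcal K$ be the set of triples $(\psi,\lambda,f)$ in which $\psi$ is a line solution, $|\lambda|\le1/4$, and $(f,\bar f)$ solves Eqs. (S1) and (S6) with $|f(0,0)|=1$. It is compact under locally uniform convergence.

By Eq. (S8), $|f|^2$ and its flux derive from a $C^1$ potential that increases strictly in $x$. Let $X(t)$ be its level curve through the origin. Moving the origin to $(X(t),t)$ and rescaling $f$ defines a continuous flow on $\mathcal K$.

For each solution of the sequence, we place the origin at a uniform time $t\in[0,T]$ and at a point drawn from $h(x,t)\,dx$. The level curves transport this density. A subsequence of these distributions therefore converges to a flow-invariant probability measure on $\mathcal K$, for which

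$$\mathbb E\,[k^2+(n-1)_+](0,0)\ge\delta . \tag{S12}$$

Before the limit, the mean of $\|f\|_2^{2a}$ is a time average of $\int h^{1-a}$, which is bounded by Eq. (S3). By lower semicontinuity, $f$ is almost surely an eigenfunction in the limit.

Equation (S9) now gives $X(t)=2\lambda t+O(1+|t|^{2/3})$. We define

$$Y(t)=\sup_s\,[X(s)-|t-s|].$$

Since $|2\lambda|\le1/2$, this path is finite, with $|\dot Y|\le1$ and $Y(t)/t\to2\lambda$. The field seen from $(Y(t),t)$ is a stationary process.

*Step 2: absence of reflection.* Let $M_*$ be the essential supremum of $\sup_{x,t}|\psi|$ in the ensemble, and set $\Lambda=\max\{1,(2M_*+1)/4\}$. We take $\xi$ in a compact interval outside $[-\Lambda,\Lambda]$, on which the constants in this step may depend. The Hermitian matrix $H=4\xi-\dot Y+2S$ is then uniformly positive or uniformly negative.

Along the path $Y$, put $e_-=(w_-,1)^T$ and $e_+=(\bar w_+,1)^T$, and define

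$$I_\pm=\frac{e_\pm^\dagger He_\pm}{1-|w_\pm|^2},\qquad I_0=\frac{e_+^\dagger He_-}{1-w_+w_-},\qquad \chi=\frac{1+w_+w_-}{1-w_+w_-}.$$

Equation (S7) and the $\mu$ derivatives of Eqs. (S1) and (S6) give

$$\frac d{dt}\log|W^\pm|=\pm2\eta I_\pm,\qquad \frac d{dt}\,\frac{\det(F^+,\partial_\mu F^-)}{\det(F^+,F^-)}=i(I_0+4i\eta\chi).$$

The ratio of determinants equals $\partial_\mu\log F_2^-$ up to a term bounded in $t$. Let $\Gamma(\mu)=2\kappa(\lambda-\mu)$. By Eq. (S10) and analyticity, the long-time averages of $I_\pm$ equal $-{\rm Re}\,\Gamma/\eta$, and that of $I_0+4i\eta\chi$ equals $-i\partial_\mu\Gamma$.

For $|\xi|>1$, ${\rm Re}\,\Gamma$ vanishes at $\eta=0$. Hence ${\rm Re}\,\Gamma/\eta+{\rm Im}\,\partial_\mu\Gamma=O(\eta)$. It follows that

$$I_++I_--2\,{\rm Re}\,I_0+8\eta\,{\rm Im}\,\chi$$

has a long-time average of order $\eta$. On the other hand, summing geometric series gives

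$$I_++I_--2\,{\rm Re}\,I_0=\sum_{j\ge0}y_j^\dagger Hy_j,\qquad y_j=w_-^je_--\bar w_+^je_+ .$$

All terms have the same sign, and $|y_0|=|w_--\bar w_+|$. By stationarity we obtain, at the point $(Y(0),0)$,

$$\mathbb E|w_--\bar w_+|^2\le C\eta\,(1+\mathbb E|\chi|).$$

The function $1-w_+w_-$ is bounded, analytic and not identically zero, so its boundary values are nonzero almost everywhere. Thus the bounded quantity $\eta|\chi|$ tends to zero for almost every $\xi$. Integrating over $\xi$ and letting $\eta\to0$, we find that almost surely

$$w_-(\xi+i0)=\overline{w_+(\xi+i0)},\quad |w_\pm|<1,\qquad\text{for a.e. }|\xi|>\Lambda . \tag{S13}$$

A matrix in $SU(1,1)$ acts on $w_-$ and $\bar w_+$ by the same Möbius map. Equation (S13) therefore holds at every $(x,t)$.

*Step 3: bound on the density.* For real $\beta$, put $z_\pm=e^{\pm i\beta}w_\pm$ and

$$K_\beta=\frac{(1+z_-)(1+z_+)}{1-z_-z_+},\qquad \frac2{K_\beta}=\frac{1-z_-}{1+z_-}+\frac{1-z_+}{1+z_+}.$$

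The second form shows that $|\arg K_\beta|\le\pi/2$. By Eq. (S13), the boundary value of $\arg K_\beta$ vanishes for almost every $|\xi|>\Lambda$.

As $\mu\to i\infty$, Eq. (S1) gives $2\mu w_-\to i\psi$ and $2\mu w_+\to-i\bar\psi$. Hence $\mu\log K_\beta\to-{\rm Im}(\psi e^{-i\beta})$. Writing $\log K_\beta$ as the Cauchy integral of its imaginary part, we obtain

$${\rm Im}(\psi e^{-i\beta})=\frac1\pi\int_{-\Lambda}^{\Lambda}\arg K_\beta(\xi+i0)\,d\xi . \tag{S14}$$

Since $\beta$ is arbitrary, $M_*\le\Lambda$. By the definition of $\Lambda$, this forces $\Lambda=1$ and $n\le1$.

*Step 4: only one eigenvalue.* By Poincaré recurrence, there are almost surely times $t_j\to\infty$ such that $\psi(X(t_j)+\cdot\,,t_j)\to\psi(\cdot\,,0)$ locally uniformly. Suppose $\lambda'\in(-1,1)$ is an eigenvalue. Its eigenfunction at time 0, translated by $X(t_j)$, is then an approximate eigenfunction at time $t_j$.

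The spectrum is conserved and $\lambda'$ is simple and isolated. The translated function therefore approaches the true eigenfunction, up to a phase. The latter is located at $2\lambda't_j+o(t_j)$ by Eq. (S9), so $\lambda'=\lambda$.

On $(-1,1)$ the spectrum is discrete, so $w_\pm$ are analytic and unimodular there, with strictly increasing arguments. At a given point, write $e^{\pm i\alpha}w_\pm=e^{i\vartheta_\pm(\xi)}$ with $\vartheta_\pm(\lambda)=0$. Eigenvalues are the solutions of $w_+w_-=1$, so $|\vartheta_++\vartheta_-|<2\pi$ throughout. For $\beta=\alpha+\pi$,

$$K_\beta=-2i\,\frac{\sin(\vartheta_+/2)\sin(\vartheta_-/2)}{\sin[(\vartheta_++\vartheta_-)/2]},\qquad \arg K_\beta=-\frac\pi2\,{\rm sgn}(\xi-\lambda).$$

Equation (S14) becomes $-q=\lambda$, that is, $k=0$. Together with $n\le1$, this contradicts Eq. (S12) and proves Eq. (S11).

## S.IV. Relaxation on the ring

*Transfer of the time average.* By Eq. (S3), a line solution with an eigenvalue in $[-\frac14,\frac14]$ has energy at least $E_0/J$, for some integer $J$ depending only on $E_0$. Fix $\delta$ and the corresponding $T$. We claim that, for large $L$ and small $\gamma$,

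$$\frac1T\int_{t_0}^{t_0+T}D\,dt\le(J+1)\delta \tag{S15}$$

whenever a simple edge stays in $[-\frac14,\frac14]$ during that interval.

Suppose not, and take counterexamples with $L\to\infty$, $\gamma\to0$ and $t_0=0$. By Eq. (S5) we may assume that the edges converge to a constant $\lambda$. Around any sequence of centers, a subsequence of the fields converges locally uniformly to a line solution.

Consider families of centers whose mutual distances diverge and whose limits all have the eigenvalue $\lambda$. The energies of these limits sum to at most $E_0$, so a family has at most $J$ members. We choose a subsequence and a family with the largest possible number of members.

At each fixed time, the weight of $h$ farther than $R$ from all centers vanishes when $L\to\infty$ and then $R\to\infty$. Otherwise Eq. (S3) would provide points that escape from all centers and at which $h$ stays bounded below. The limit around them would have a nonzero $L^2$ eigenfunction at $\lambda$, contradicting maximality.

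Near each center, every limit of $f$ is the normalized line eigenfunction times a factor of modulus at most one. Thus $\limsup D(t)$ is at most the sum of the defects of the limits. Fatou's lemma and Eq. (S11) bound the limiting time average by $J\delta$. This contradiction proves Eq. (S15).

*Persistence of the gap.* Let $Q=r(0)$ at $t=0$. Initially $\lambda^-\le-\epsilon$ and $\lambda^+\ge\epsilon$. Suppose an edge first reaches $|\lambda|=\epsilon/2$ at time $t_2$, and let $t_1$ be the last earlier time at which it had $|\lambda|=\epsilon$. The edge is simple on $[t_1,t_2]$, and $t_2-t_1\ge\epsilon/(2C\gamma)\ge T$ for small $\gamma$.

We cover this interval by windows of length $T$, with each time in at most two of them. By Eqs. (S5) and (S15), the mean of $d|\lambda|/dt$ is at least

$$\gamma\left[c\epsilon/2-C\sqrt{2(J+1)\delta}\right].$$

This is positive if $\delta$ was chosen small enough, which is a contradiction. Hence $r=Q$ on $[-\epsilon/2,\epsilon/2]$ at all times.

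*The final state.* For $\gamma>0$, Eq. (1) is parabolic with precompact orbits, and $\dot E=-2\gamma\|\psi''+2(1-n)\psi\|_2^2$. By LaSalle's principle [18], all limit points of the orbit are stationary. They inherit the gap.

Consider any sequence of such stationary states with $L\to\infty$. Their local limits are stationary with finite energy, so they carry no current. They are therefore constants of modulus one or black solitons $e^{i\theta}\tanh(x-x_0)$. A black soliton has a zero mode with $h\propto{\rm sech}^2(x-x_0)$. Truncating this mode would force spectrum into the gap, so black solitons are excluded. Thus $n\to1$ and $\psi'\to0$ uniformly.

Write $\psi=\rho e^{i\theta}$, with constant current $j_0=\rho^2\theta'$. Then $\rho''=j_0^2\rho^{-3}+2\rho(\rho^2-1)$. For large $L$ the right side is strictly increasing on the range of $\rho$. Comparing the maximum and minimum of $\rho$ shows that $\rho$ is constant.

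The state is thus a plane wave with $|\theta'|<2\rho$. Equation (2) at $\lambda=0$ then has a solution with $\alpha-\theta$ constant, so $\nu=r(0)=Q$. This proves Result 1.

## S.V. Distribution of winding numbers

*One segment.* We drop the index $j$ and write $[\,\cdot\,]$ for reduction to $(-\pi,\pi]$. The transfer matrix acts on $e^{i\alpha}$ by a Möbius map, so

$$G^\lambda(\alpha)=\alpha+\Theta(\lambda)-2\arg\big(1+\varrho\,e^{i(\alpha-b)}\big), \tag{S16}$$

where $\varrho\in[0,1)$ and $b$ depend on $\lambda$. With $h(0)=1$, differentiating Eq. (2) gives

$$\partial_\alpha G=\frac1{h(\ell)},\qquad \partial_\lambda G=2\,\partial_\alpha G\int_0^\ell h\,dx .$$

The first identity, applied to $[0,x]$, shows that $1/h(x)$ has mean one over the initial angle. Hence $h(x)$ has mean at least one. Equation (S16) gives $\partial_\alpha G\ge(1-\varrho)/2$, so $d\Theta/d\lambda\ge\ell(1-\varrho)$.

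There is therefore a $\lambda_*\in[-\epsilon,\epsilon]$ with $1-\varrho\le\Delta/(2\epsilon\ell)$. With $b=b(\lambda_*)$, we define the staircase

$$\hat G(\alpha)=\alpha+\Theta(0)-[\alpha-b].$$

As $\varrho\to1$, the last term of Eq. (S16) tends to $-[\alpha-b]$. Since $G^\lambda$ increases with $\lambda$, the angular mean of $|G^\lambda-G^{\lambda_*}|$ is $|\Theta(\lambda)-\Theta(\lambda_*)|$. For large $\ell$ and all $|\lambda|\le\epsilon$, the mean of $|G^\lambda-\hat G|$ is thus at most $3\Delta$.

Put $\tau=\sqrt{6\pi\Delta}$. Then

$$|G^\lambda(\alpha)-\hat G(\alpha)|\le\tau\qquad\text{if }\big|[\alpha-b]\big|\le\pi-\tau . \tag{S17}$$

A larger deviation would, by monotonicity in $\alpha$, persist on an interval of length $\tau$ and violate the bound on the mean.

*The ring.* The phase $\phi_j$ shifts $b_j$ by $\phi_j$ and leaves $\Theta_j$ unchanged. Given the profiles, the shifted $b_j$ are therefore independent and uniform. With cyclic indices, set

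$$\delta_j=[b_{j+1}-b_j-\Theta_j(0)],\qquad Q=\frac1{2\pi}\Big(\Theta+\sum_j\delta_j\Big)\in\mathbb Z . \tag{S18}$$

Suppose all $|\delta_j|\le\pi-2\tau$. By Eq. (S17), an angle entering segment $j$ within $\pi-\tau$ of $b_j$ leaves within $\tau$ of $b_j+\Theta_j(0)$. It then lies within $\pi-\tau$ of $b_j+\Theta_j(0)+\delta_j$, which is a representative of $b_{j+1}$.

Iterating gives $r(\lambda)=Q$ for $|\lambda|\le\epsilon$, and Result 1 gives $\nu=Q$. The excluded event has probability at most $2N\tau/\pi<3N\sqrt\Delta$.

Given the profiles, any $N-1$ of the $\delta_j$ are independent and uniform. Since $Q$ is the integer nearest to $(\Theta+\sum_{j<N}\delta_j)/2\pi$, its law is Eq. (5), as in the rounding problem of Ref. [3]. For $N\ge3$ the $\delta_j$ are pairwise independent, and each is independent of $\Theta$, with mean zero and variance $\pi^2/3$. This gives Eq. (6) and proves Result 2.

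*Condensates of uniform phase.* For $u\ge0$, the variable $z=\tan(\alpha/2)$ obeys

$$z'=\lambda(1+z^2)-2uz .$$

The bound $\int(1-u)^2\le E_0$ gives $2\int_x^yu\ge y-x-E_0$. At $\lambda=0$ the equation is linear, and we read off $\Theta(0)=0$, $b=0$ and $\varrho=\tanh\int_0^\ell u\to1$.

For $|\lambda|\le\epsilon$, variation of constants shows that $z$ differs from its value at $\lambda=0$ by at most $\epsilon e^{E_0}(1+\max z^2)$. If $|z(0)|\le\epsilon^{-1/3}$ and $\epsilon$ is small, a continuity argument bounds this by $C\epsilon^{1/3}$. The remaining initial angles have measure $O(\epsilon^{1/3})$, and monotonicity in $\alpha$ bounds $|G^\lambda-G^0|$ on them.

We may therefore take $\Delta=C\epsilon^{1/3}$, independently of $\ell$, and choose $\lambda_*=0$. Then $b_j=\phi_j$, and Eq. (S18) is the geodesic rule.

*Other profiles.* If $u=\rho e^{i\theta}$ with $|\theta'|\le\epsilon$, then $\alpha-\theta$ obeys the equation for $\rho$ with $2\lambda$ replaced by $2\lambda-\theta'$. Comparison gives $\Theta(\lambda)=\theta(\ell)-\theta(0)+O(\epsilon^{1/3})$ for $|\lambda|\le\epsilon$.

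If $u(\ell-x)=u(x)$, then $\alpha(\ell-x)+\pi$ solves Eq. (2) at $\lambda=0$ whenever $\alpha(x)$ does. The map $G^0$ and its inverse then have the same twist. Their twists are also opposite, so $\Theta(0)=0$.

## S.VI. Finite merging times

*Energy of a zero mode.* We first show that a field on the line with eigenvalue zero has $E\ge8/3$, with equality only for a black soliton. By Eq. (S2), $p'=2(1-p^2)$ up to an $L^2$ term. Far to the right, a value of $p$ above $-1$ by a fixed amount would be driven toward $+1$ and make $h$ grow. Hence $\limsup_{x\to\infty}p\le-1$, and likewise $\liminf_{x\to-\infty}p\ge1$.

At $\lambda=0$ we have ${\rm Re}(\psi'e^{-i\alpha})=p'-2k^2$ and $n=p^2+k^2$. Therefore

$$|\psi'|^2+(1-n)^2\ge\tfrac12(1-p^2+k^2-p')^2\ge-2p'(1-p^2)_+ .$$

The right side integrates to $8/3$. Equality requires $k=0$ and $p'=p^2-1$ wherever $|p|<1$, which gives the black soliton.

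*Persistence of the gap during the merging.* The quantity $E+v\sum_jn(x_j)$ is nonincreasing, so $E\le8N/3$. By Sec. S.V, the initial field has a gap around zero whose label is given by the geodesic rule. It suffices to show that its edges stay uniformly away from zero until $t_{\rm merge}$, since Result 1 applies from then on.

Suppose instead that an edge tends to zero along a sequence with $\ell\to\infty$ and $\gamma\to0$. We center the fields at the maximum of $h$. By Eq. (S3), a subsequence converges to an undamped solution on the line, with at most one barrier, that has eigenvalue zero at some time $t_*\le t_{\rm merge}$.

Such solutions are unique. The barrier is real, so the difference $\zeta$ of two of them satisfies

$$\frac d{dt}\int e^{-|x|/R}|\zeta|^2\le C\int e^{-|x|/R}|\zeta|^2+\frac C{R^2},$$

and we let $R\to\infty$. The same estimate for $\zeta=\psi(t)-\psi(0)$ has an additional bounded source, and shows that this difference lies in $L^2$.

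Without a barrier the limit is constant and has no zero mode. With a barrier, uniqueness identifies it with the limit of a single junction on a growing interval with Neumann ends. That problem has initial energy at most $8/3$. Hence $E(t_*)\le8/3$, and $\psi(t_*)$ is a black soliton.

The phases of a black soliton at $\pm\infty$ differ by $\pi$. Since $\psi(t_*)-\psi(0)\in L^2$, this requires $|\delta\phi_j|=\pi$, which was excluded. This proves Result 3.

## S.VII. Critical length of an imprinted ramp

For $\psi=e^{i\theta}$, the angle $\beta=\alpha-\theta$ obeys $\beta'=2\lambda-\theta'-2\sin\beta$. Take $\lambda=0$ and $\beta=0$ at the start of the ramp, on which $\theta'=2\pi/d$.

If $d\ge\pi$, then $\beta$ never reaches $-\pi$. Otherwise write $d=\pi\sin s$ with $0<s<\pi/2$. The distance needed to reach $-\pi$ is

$$\frac12\int_0^\pi\frac{d\beta}{\pi/d-\sin\beta}=\Big(\frac\pi2+s\Big)\tan s ,$$

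and the distance needed to reach $-2\pi$ is $\pi\tan s>d$. Thus $\beta$ leaves the ramp in $(-\pi,0)$ for $d>d_c$ and in $(-2\pi,-\pi)$ for $d<d_c$, with $d_c$ given by Eq. (7).

The long flat part of the ring attracts $\beta$ to $0$ in the first case and to $-2\pi$ in the second. One circuit therefore maps a small interval around $\beta=0$ into itself, shifted by $0$ or $-2\pi$. This remains true for small $|\lambda|$, uniformly in large $L$. Since $\theta$ advances by $2\pi$, we obtain $r=1$ and $r=0$ respectively, and Result 1 applies.
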